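\documentclass[10pt,prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{No Cauchy Horizon Theorem for Stationary and Inhomogeneous Black Holes\\ with Charged Scalar Hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a no Cauchy horizon theorem for black holes with charged scalar hair that need be neither static nor homogeneous. A stationary black hole with one rotational or periodic translational symmetry has no smooth inner Killing horizon if the associated momentum vanishes and no vortex lies on the axis. With two or more translational symmetries, any momentum along them is allowed. The dimension, the scalar potential and the nonlinear electrodynamics are arbitrary. The proof rests on an exact sum rule relating the two horizons to the rotation axis. Solutions obeying the null energy condition show that the conditions on symmetry, momentum and vortices cannot be dropped from such an interior argument. One of them also shows that, contrary to an earlier claim, the null energy condition does not remove the Cauchy horizon of hyperbolic black holes.
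\end{abstract}

\maketitle

\section{Introduction}

The event horizon of a black hole hides a region that is much less well understood than the exterior. In the Reissner-Nordstr\"om and Kerr solutions this region contains a Cauchy horizon, beyond which initial data no longer determine the spacetime. Strong cosmic censorship asserts that such behavior is exceptional (see~\cite{SCC} for a review). It is therefore useful to know which kinds of matter forbid an inner horizon altogether.

Charged scalar hair is one of them. This was shown for planar holographic superconductors in~\cite{HHKS}, and for spherical and planar black holes with an arbitrary potential in~\cite{CLY}. An, Li and Yang~\cite{ALY} extended the theorem to general nonlinear electrodynamics (NED). There are also versions for modified gravity~\cite{DP,GS}, for static anisotropic black holes~\cite{CGLY,PA} and for rotating solutions in three dimensions~\cite{GLL}. The proofs in~\cite{HHKS,CLY,ALY} use a first integral of the radial ordinary differential equations. Whether the theorem survives for stationary or inhomogeneous black holes was left open in~\cite{ALY}.

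Less is known when the fields depend on more than one coordinate. Following the evidence of~\cite{BHR}, Dias, Horowitz and Santos~\cite{DHS} gave an argument against Cauchy horizons in stationary black holes with complex scalar hair, assuming a positive potential. Energy conditions allow at most one nondegenerate inner horizon in static~\cite{YCL,YY} and stationary axisymmetric~\cite{YLYL} black holes, but they cannot remove that last horizon. For axisymmetric electrovacuum interiors, Ansorg and Hennig~\cite{AH} used integrability to show that a regular Cauchy horizon exists exactly when the angular momentum or the charge is nonzero.

In the present work we answer the question of~\cite{ALY} while keeping the potential and the NED arbitrary. Maximal symmetry of the horizon can be replaced by a single spatial Killing field, and staticity by the vanishing of its momentum, provided the axis carries no vortex. This covers arbitrarily distorted axisymmetric black holes, as well as striped or unidirectionally modulated holographic superconductors, whose potentials are negative. With two translational symmetries no condition on the momenta is needed, which covers all stationary homogeneous holographic superfluids with planar horizons. The spherical and planar theorems of~\cite{CLY,ALY} are special cases. We also show by examples that the unrestricted generalization is false.

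The main tool is the Komar two-form completed by a gauge field term~\cite{Carter,Wald}. Combining the forms of two commuting Killing fields goes back to Geroch~\cite{Geroch}, and collecting contributions from their fixed points to Gibbons and Hawking~\cite{GH}. A Komar balance between two inner horizons was used in~\cite{YY}. What we add is that charged hair cancels the electric term on both horizons without any homogeneity, and that the axis then contributes with the same sign as the horizons.

Section~\ref{sec:model} introduces the model. The theorem is stated and proved in Section~\ref{sec:inner}. Section~\ref{sec:ex} presents the examples, and Section~\ref{sec:disc} contains a discussion. Appendix~\ref{app:smooth} treats non-analytic fields, and Appendices~\ref{app:lattice} and~\ref{app:hyp} construct two of the examples.

\section{Model and Equations of Motion}\label{sec:model}

In $d+2$ dimensions we take
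\begin{equation}\label{action}
S=\frac{1}{16\pi G}\int d^{d+2}x\sqrt{-g}\,\big[R+\mathcal L(s,X,|\Psi|^2)\big],\qquad
s=-\tfrac14F_{\mu\nu}F^{\mu\nu},\quad X=(D_\mu\Psi)^*D^\mu\Psi ,
\end{equation}
with $D_\mu=\nabla_\mu-iqA_\mu$ and $q\neq0$. The smooth function $\mathcal L$ is subject only to $K\equiv-\partial\mathcal L/\partial X>0$. The model of~\cite{ALY} is $\mathcal L=L(s)-X-V(|\Psi|^2)$. Write $\mathcal L_s=\partial\mathcal L/\partial s$, $\mathcal G^{\mu\nu}=\mathcal L_sF^{\mu\nu}$, $U=-\partial\mathcal L/\partial|\Psi|^2$ and $W=R+\mathcal L$. The field equations are
\begin{align}
D^\mu(KD_\mu\Psi)&=U\Psi, \label{scalar}\\
\nabla_\mu\mathcal G^{\mu\nu}&=j^\nu\equiv iqK\big[\Psi^*D^\nu\Psi-\Psi(D^\nu\Psi)^*\big], \label{maxwell}\\
R_{\mu\nu}-\tfrac12Wg_{\mu\nu}&=S_{\mu\nu}\equiv K\,\mathrm{Re}\big[(D_\mu\Psi)^*D_\nu\Psi\big]+\tfrac12\mathcal G_{\mu\sigma}F_\nu{}^\sigma . \label{einstein}
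\end{align}

The spacetime has coordinates $(v,z,y)$. Here $v\in\mathbb R$ is an advanced time, $z$ increases inward, and $y$ lies in a compact connected $d$-manifold $\Sigma$ without boundary. For a homogeneous or periodic black brane, $\Sigma$ is a unit cell. We assume that $\xi=\partial_v$ is a Killing field, as are $n\geq0$ commuting fields $\eta_a$ that generate circle actions on $\Sigma$. All metric components are allowed, and no reflection symmetry is imposed.

The matter shares these symmetries up to gauge transformations. This means that for each constant linear combination $\zeta$ of $\xi$ and the $\eta_a$ there is a smooth real function $\Phi_\zeta$, linear in $\zeta$ and invariant under the symmetries, such that
\begin{equation}\label{sym}
\zeta^\nu F_{\nu\mu}=-\partial_\mu\Phi_\zeta,\qquad \zeta^\mu D_\mu\Psi=-iq\Phi_\zeta\Psi .
\end{equation}
In a gauge where $A$ and $\Psi$ are invariant, $\Phi_\zeta=\zeta^\mu A_\mu$.

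A circle symmetry $\eta$ will be called \emph{axial} if it has an angular coordinate. That is, away from the zeros of $\eta$ (the axis, possibly empty) there is a $2\pi$-periodic angle $\varphi$ on $\Sigma$ with $\eta^\mu\partial_\mu\varphi=1$. Near the axis, $\Sigma$ is the product of the axis with a disc that has polar coordinates $(\varrho,\varphi)$ and is rotated by $\eta$. Examples are the rotation of $S^d$ in one plane and the translation of $S^1\times\Sigma'$. In four spacetime dimensions every circle symmetry of an orientable $\Sigma$ is of one of these two types.

On the axis, \eqref{sym} shows that $\Phi_\eta$ is locally constant and that $\Phi_\eta\Psi=0$. We say that there is \emph{no vortex} if $\Phi_\eta=0$ on the axis. This holds if $\Psi$ is nonzero somewhere on each component of the axis. It also holds for static electric solutions with $A=A_tdt$ and real $\Psi$.

\section{Interior structure}\label{sec:inner}

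Let the event horizon be at $z=z_H$, and suppose that the interior ends at a Cauchy horizon $z=z_I>z_H$. As in~\cite{CLY,ALY,YLYL}, this means a smooth Killing horizon. Precisely, the fields are smooth on $\mathbb R\times[z_H,z_I]\times\Sigma$,
\begin{equation}\label{slab}
g^{zz}<0\quad\text{for }z_H<z<z_I,\qquad g^{zz}=0\quad\text{at }z=z_H,\,z_I,
\end{equation}
and the two boundaries have null generators
\begin{equation}\label{gen}
\ell_H=\xi+\Omega_H^a\eta_a,\qquad \ell_I=\xi+\Omega_I^a\eta_a
\end{equation}
with constant coefficients. We put $\Delta\Omega^a=\Omega_I^a-\Omega_H^a$. The event horizon has nonzero surface gravity, while the inner horizon may be degenerate.

We call the black hole \emph{hairy} if $\Psi\not\equiv0$ in this region and each horizon satisfies at least one of the following conditions.
\begin{itemize}
\item[(H1)] $\Psi$ does not vanish to infinite order on any open subset of the horizon.
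\item[(H2)] The surface gravity and $\mathcal L_s$ have no zeros on the horizon.
\end{itemize}
For analytic fields (H1) follows from $\Psi\not\equiv0$. The momenta $J_a$ below are defined in~\eqref{J}, and they can be read off at the event horizon.

\medskip\noindent\textbf{Theorem.} \emph{A hairy black hole of the theory~\eqref{action} has no Cauchy horizon in the sense of \eqref{slab} and \eqref{gen} in either of the following cases.}
\begin{itemize}
\item[(i)] \emph{$n=1$, the symmetry $\eta$ is axial, there is no vortex, and $J=0$. More generally it suffices that $J\Delta\Omega\leq0$, which includes the case $\ell_H=\ell_I$.}
\item[(ii)] \emph{$n\geq2$, $\Sigma=T^n\times\Sigma'$, and the $\eta_a$ are the translations of $T^n$. The momenta $J_a$ are arbitrary, and $\Sigma'$ may be a point.}
\end{itemize}

\subsection{Conserved charges}

For each symmetry $\zeta$ define the antisymmetric tensor
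\begin{equation}
\mathcal Q_\zeta^{\mu\nu}=2\nabla^\mu\zeta^\nu+\Phi_\zeta\,\mathcal G^{\mu\nu}.
\end{equation}
From \eqref{sym} and \eqref{maxwell},
\begin{equation}\label{Szeta}
2S^\nu{}_\mu\zeta^\mu=\Phi_\zeta j^\nu+\mathcal G^{\mu\nu}\partial_\mu\Phi_\zeta=\nabla_\mu(\Phi_\zeta\mathcal G^{\mu\nu}).
\end{equation}
The Killing identity $\nabla_\mu\nabla^\mu\zeta^\nu=-R^\nu{}_\mu\zeta^\mu$ and \eqref{einstein} then give
\begin{equation}\label{div}
\nabla_\mu\mathcal Q_\zeta^{\mu\nu}=-W\zeta^\nu .
\end{equation}
The function $W$ contains the potential and has no definite sign. It is, however, the same for every $\zeta$, so a second Killing field allows us to eliminate it.

Let $P_\zeta(z)=\int_\Sigma\sqrt{-g}\,\mathcal Q_\zeta^{zv}\,d^dy$. Integrating the $v$ component of~\eqref{div} over $\Sigma$ gives
\begin{equation}\label{Pprime}
\frac{dP_\zeta}{dz}=-\zeta^v\int_\Sigma\sqrt{-g}\,W\,d^dy .
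\end{equation}
Since $\eta_a^v=0$, the quantities
\begin{equation}\label{J}
J_a=P_{\eta_a}
\end{equation}
do not depend on $z$. They are $16\pi G$ times the usual angular or linear momenta, including the electromagnetic part.

\subsection{Conditions at the horizons}\label{sec:hor}

Consider either horizon, with generator $\ell$, and abbreviate $\Phi=\Phi_\ell$. On it $\nabla^\mu z=b\,\ell^\mu$, where $b=g^{zv}$ has no zeros. We first prove that
\begin{equation}\label{Phi0}
\Phi=0\quad\text{on the horizon}.
\end{equation}
This extends the condition $A_t=0$ of~\cite{HHKS,CLY}. Because $\mathcal L_s$ may change sign, we may not assume that $\Phi$ is constant on the horizon.

A Killing horizon has no expansion or shear, so the Raychaudhuri equation gives $S_{\mu\nu}\ell^\mu\ell^\nu=0$. By \eqref{Szeta} and \eqref{sym}, on the horizon
\begin{equation}\label{Ray}
\mathcal G^{\mu z}\partial_\mu\Phi=-\Phi j^z,\qquad j^z=2q^2bK|\Psi|^2\Phi .
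\end{equation}
Combining this with~\eqref{maxwell},
\begin{equation}
\partial_\mu\big(\sqrt{-g}\,\Phi^3\mathcal G^{\mu z}\big)=\sqrt{-g}\,\big(\Phi^3j^z-3\Phi^3j^z\big)=-4q^2\sqrt{-g}\,bK|\Psi|^2\Phi^4 .
\end{equation}
The left side is a total derivative on $\Sigma$, and the right side has a fixed sign. Hence $\Phi\Psi=0$ on the horizon.

Let $\mathcal U$ be the open subset of the horizon where $\Phi\neq0$, and let $x$ be $z$ minus its horizon value. Near $\mathcal U$ we have $\Psi=x^p\hat\Psi$ with $\hat\Psi$ smooth and $p=1$. Whenever such a formula holds with an integer $p\geq1$, the terms of order $x^{p-1}$ in~\eqref{scalar} give
\begin{equation}
\Big[(p-1)K\partial_zg^{zz}+\nabla_\mu(K\nabla^\mu z)-2iqbK\Phi\Big]\hat\Psi=0\quad\text{on }\mathcal U .
\end{equation}
Here we used $\nabla^\mu z\,D_\mu\hat\Psi=b\,\ell^\mu D_\mu\hat\Psi=-iqb\Phi\hat\Psi$. The bracket has a nonzero imaginary part, so $\hat\Psi=0$ on $\mathcal U$ and $p$ can be raised by one. Thus $\Psi$ vanishes to infinite order on $\mathcal U$. Under (H1), $\mathcal U$ is empty and \eqref{Phi0} follows. Appendix~\ref{app:smooth} reaches the same conclusion under (H2).

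We can now evaluate $\mathcal Q_\zeta$ on the horizon. By \eqref{Phi0}, the vector $\ell_\mu F^{\mu\nu}=-\nabla^\nu\Phi$ is parallel to $\ell^\nu$. The vector $\nabla_\ell\zeta=\nabla_\zeta\ell$ is also parallel to $\ell$. Indeed, the one-form $\ell_\mu$ pulls back to zero on the horizon, and so does its exterior derivative $2\nabla_\mu\ell_\nu$. Hence $\nabla_\zeta\ell$ is orthogonal to every tangent vector. Since $\ell^v=1$, we conclude that
\begin{equation}\label{parallel}
\mathcal Q_\zeta^{z\nu}=\mathcal Q_\zeta^{zv}\,\ell^\nu\quad\text{on the horizon}.
\end{equation}

The gradient $Z=\nabla z$ obeys $2\nabla_ZZ=\nabla g^{zz}$. As $b$ is constant along $\ell$, on the horizon this reads $2b\nabla_\ell\ell=(\partial_zg^{zz})\,\ell$. Therefore $\mathcal Q_\ell^{zv}=\partial_zg^{zz}$. Its modulus is $2|b|\kappa$, where $\kappa$ is the absolute value of the surface gravity. Its sign is fixed by~\eqref{slab}, and $|b|\sqrt{-g}\,d^dy$ is the area element $dA$ of a horizon section. Thus
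\begin{equation}\label{Theta}
P_{\ell_I}(z_I)-P_{\ell_H}(z_H)=\Theta\equiv2\int_{z_H}\kappa\,dA+2\int_{z_I}\kappa\,dA>0 .
\end{equation}

\subsection{Proof of no Cauchy horizon via a sum rule}

Let $\mathcal I=\int_{z_H}^{z_I}dz\int_\Sigma\sqrt{-g}\,W\,d^dy$. Equation~\eqref{Pprime} gives $P_\xi(z_I)-P_\xi(z_H)=-\mathcal I$. With \eqref{gen} and \eqref{Theta} this becomes
\begin{equation}\label{first}
\Theta-J_a\Delta\Omega^a=-\mathcal I .
\end{equation}

Now let $n=1$ with $\eta$ axial. We compute $\mathcal I$ a second time. By~\eqref{div}, the vector $Y^\mu=\mathcal Q_\eta^{\mu\nu}\partial_\nu\varphi$ satisfies $\nabla_\mu Y^\mu=-W$ away from the axis. Integrate this over $[z_H,z_I]\times\Sigma$ with the tube $\varrho<\epsilon$ removed, and let $\epsilon\to0$. On each horizon $Y^z=\Omega\,\mathcal Q_\eta^{zv}$ by~\eqref{parallel}, so the horizons contribute $J\Delta\Omega$. In the coordinates $y^1+iy^2=\varrho e^{i\varphi}$ we have $Y^\mu\partial_\mu\varrho=\mathcal Q_\eta^{12}/\varrho$. Hence
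\begin{equation}\label{second}
J\Delta\Omega-2\pi\int_{\rm axis}\sqrt{-g}\,\mathcal Q_\eta^{12}\,dz\,d^{d-2}y=-\mathcal I .
\end{equation}

At the axis, rotational invariance forces the metric to be the orthogonal sum of $c^2[(dy^1)^2+(dy^2)^2]$ and the induced Lorentzian metric $g_{\rm ax}$. From $\eta=y^1\partial_2-y^2\partial_1$ we get $\nabla^1\eta^2=c^{-2}$ there, and so $\sqrt{-g}\,\nabla^1\eta^2=\sqrt{-g_{\rm ax}}$. Subtracting \eqref{second} from \eqref{first} yields the sum rule
\begin{equation}\label{sumrule}
\boxed{\;\Theta+4\pi\mathcal A+\mathcal B=2J\Delta\Omega\;}
\end{equation}
where
\begin{equation}
\mathcal A=\int_{\rm axis}\sqrt{-g_{\rm ax}}\,dz\,d^{d-2}y,\qquad
\mathcal B=2\pi\int_{\rm axis}\sqrt{-g}\,\Phi_\eta\,\mathcal G^{12}\,dz\,d^{d-2}y .
\end{equation}
Here $\mathcal A$ is the volume of the axis between the horizons per unit $v$, and $\mathcal B$ vanishes if there is no vortex. Neither the potential nor the electric charge appears. We now distinguish three cases.

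\subsubsection{Horizons with an axis}

This case includes spherical topology. Without a vortex, the left side of~\eqref{sumrule} is $\Theta+4\pi\mathcal A>0$. This contradicts $J\Delta\Omega\leq0$.

As a check, take the spherical metric $z^{-2}[-fe^{-\chi}dt^2+dz^2/f+d\Sigma^2_{d,1}]$ of~\cite{ALY}. Using $\mathrm{Vol}(S^d)=2\pi\,\mathrm{Vol}(S^{d-2})/(d-1)$, the sum rule becomes
\begin{equation}
\Big[z^{-d}e^{-\chi/2}f'\Big]_{z_H}^{z_I}+2(d-1)\int_{z_H}^{z_I}z^{-d}e^{-\chi/2}dz=0,
\end{equation}
which is the identity of~\cite{CLY,ALY}. Their curvature integral is thus the volume of the rotation axis. The sum rule uses the hair only through~\eqref{Phi0}, so it must also hold for Kerr. There $\Theta=4\pi\mathcal A=8\pi(r_+-r_-)$, $J=16\pi Ma$ and $\Delta\Omega=(r_+-r_-)/(2Ma)$, in agreement with~\eqref{sumrule}.

\subsubsection{Horizons with one translation}

If $\eta$ has no zeros, the sum rule reads $\Theta=2J\Delta\Omega$. This again contradicts $J\Delta\Omega\leq0$, which completes the proof of (i). The fields may depend on all the remaining coordinates of $\Sigma$, and the curvature of $\Sigma$ plays no role.

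\subsubsection{Horizons with two or more translations}

Let $\eta_a=\partial/\partial\varphi^a$. Repeating the derivation of~\eqref{second} with $Y^\mu=\mathcal Q_{\eta_a}^{\mu\nu}\partial_\nu\varphi^b$, now without an axis, gives
\begin{equation}
J_a\,\Delta\Omega^b=-\mathcal I\,\delta_a^b .
\end{equation}
The matrix on the left has rank at most one. For $n\geq2$ this forces $\mathcal I=0$, and the trace then gives $J_a\Delta\Omega^a=0$. Equation~\eqref{first} reduces to $\Theta=0$, contradicting~\eqref{Theta}. This proves (ii). \hfill$\square$

\section{Hairy black holes with a Cauchy horizon}\label{sec:ex}

We now drop the conditions of case (i) one at a time. All the examples have $d=2$ and
\begin{equation}
\mathcal L=\mathcal Z(|\Psi|^2)\,s-X-V(|\Psi|^2),\qquad \mathcal Z>0,
\end{equation}
for which the trace of~\eqref{einstein} gives $W=V+\mathcal Zs$. The null energy condition (NEC) holds identically in this model. Unless stated otherwise, $\mathcal Z=1$. Each example has nonconstant $|\Psi|$ and two nondegenerate horizons.

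We use the $AdS_2$ black hole
\begin{equation}
ds^2_\lambda=-\lambda(z^2-1)dv^2-2dv\,dz,\qquad\lambda>0,
\end{equation}
whose Ricci tensor is $-\lambda$ times the metric and whose horizons are at $z=\pm1$. We also use a standard consequence of gauge and diffeomorphism invariance: wherever $\Psi\neq0$ and $d|\Psi|\neq0$, the scalar equation follows from \eqref{maxwell} and \eqref{einstein}.

\subsection{Nonzero momentum}

Let $\hat g$ be a rotating BTZ metric~\cite{BTZ} of unit radius, with horizons $0<r_-<r_+$. With $y$ of period $2\pi$ and $u=1+\cos^2y$, set
\begin{equation}
g=\frac{\hat g+dy^2}{u^2},\qquad \Psi=\sqrt6\,\mathrm{arcsinh}(\cos y),\qquad A=0 .
\end{equation}
The current vanishes, and \eqref{einstein} reduces to
\begin{equation}
\Psi'^2=\frac{2(u''+u)}{u},\qquad V=2\big(uu''-3u'^2-2u^2\big).
\end{equation}
Since $u''=6-4u$ and $u'^2=4(u-1)(2-u)$, both equations hold for
\begin{equation}
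V=12(u-1)(u-4)=12\sinh^2\frac{|\Psi|}{\sqrt6}\Big(\sinh^2\frac{|\Psi|}{\sqrt6}-3\Big).
\end{equation}
The horizon is a torus with one translation and no axis. The BTZ inner horizon is a smooth Cauchy horizon, and $J\propto r_+r_-$ can be arbitrarily small. So case (i) fails at nonzero momentum, and case (ii) fails for $n=1$.

\subsection{Vortices on the axis}

The next solution is modeled on the Bogomol'nyi equations for gravitating vortices~\cite{CG,AGG}. Take $q=1$, $x\in[-1,1]$ and
\begin{equation}
ds^2=ds^2_{1/2}+\frac{dx^2}{P}+P\,d\varphi^2,\qquad A=a\,d\varphi,\qquad\Psi=\sqrt h,
\end{equation}
where $P$, $a$ and $h$ depend on $x$. Impose $Ph'=-2ah$. Then $\mathrm{Re}[(D_i\Psi)^*D_j\Psi]$ equals $-ah'/2$ times the metric of $\Sigma$, whose Gauss curvature is $-P''/2$. Equations \eqref{maxwell} and \eqref{einstein} become
\begin{equation}\label{vortex}
(\mathcal Za')'=-h',\qquad 1-P''=\mathcal Za'^2-ah',\qquad V=\tfrac12\mathcal Za'^2-1 .
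\end{equation}
The first two hold if $\mathcal Za'=3-h$ and $x-P'=(3-h)a$. For small $\epsilon>0$ choose
\begin{equation}
h=\epsilon(1-x^2),\qquad P=(1-x^2)\,p(h),\qquad a=x\,p(h),\qquad p(h)=1+\sum_{k\geq1}\frac{(-h)^k}{(2k-1)!!}.
\end{equation}
Then $Ph'=-2ah$ holds identically. The equation $x-P'=(3-h)a$ reduces to $2h\,dp/dh=(1-h)p-1$, which the series satisfies. Moreover $a'=p-2(\epsilon-h)\,dp/dh$ is a positive smooth function of $h\in[0,\epsilon]$. Hence $\mathcal Z=(3-h)/a'>0$ and the last equation of~\eqref{vortex} define smooth couplings $\mathcal Z(h)$ and $V(h)$.

Since $P'(\pm1)=\mp2$, $\Sigma$ is a smooth sphere. Since $a(\pm1)=\pm1$, the matter fields are smooth at the poles in the gauges $A=(a\mp1)d\varphi$, $\Psi=\sqrt h\,e^{\mp i\varphi}$. The scalar equation holds for $0<|x|<1$, and so everywhere by continuity. This solution is static and axisymmetric, with a vortex at each pole. It has $\Theta=8\pi$, $4\pi\mathcal A=16\pi$ and $\mathcal B=-24\pi$, as~\eqref{sumrule} requires.

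\subsection{No spatial Killing field}

By the theorem, a static hairy brane modulated in one direction has no Cauchy horizon. This fails for modulation in both directions. In Appendix~\ref{app:lattice} we prove that for small $\epsilon>0$ there are solutions on the torus of the form
\begin{equation}\label{lattice}
ds^2=w^2ds^2_\lambda+e^{2\sigma}(dx^2+dy^2),\qquad \Psi=\epsilon(\cos x+\cos y)+O(\epsilon^3),\qquad A=0 .
\end{equation}
Here $w,\sigma,\Psi$ are real functions of $(x,y)$, the potential is quadratic, and $\lambda=\epsilon^2/2+O(\epsilon^4)>0$.

A compact hyperbolic horizon has no Killing field either, which accounts for its exceptional role in~\cite{CLY,ALY}. It is claimed in~\cite{ALY} that the NEC removes the Cauchy horizon in this case too. That argument uses the null vector $k_0=\sqrt{-f}\,\partial_z+e$, with $e$ a unit vector of the hyperbolic metric. Direct evaluation, in the notation of~\cite{ALY}, gives
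\begin{equation}
T_{\mu\nu}k_0^\mu k_0^\nu=-f\psi'^2+\tfrac12z^2e^{\chi}L_sA_t'^2 ,
\end{equation}
whereas the expression used there has $e^\chi q^2\psi^2A_t^2/f$ in place of the first term. The monotonicity needed in that argument therefore does not follow from the NEC. In Appendix~\ref{app:hyp} we construct an electrically charged counterexample with $L(s)=s$. A numerical hyperbolic solution with an inner horizon was reported earlier in~\cite{CLY}.

\section{Discussion}\label{sec:disc}

We have extended the no Cauchy horizon theorem from static, maximally symmetric horizons to stationary black holes with one spatial symmetry, for any potential and any NED. The sum rule~\eqref{sumrule} shows what charged hair does. In electrovacuum, either charge or rotation can support an inner horizon~\cite{AH}. The hair sets the electric potential to zero on both horizons, so electric charge no longer can. Rotation, vortices and inhomogeneity in every direction still can, as Section~\ref{sec:ex} shows.

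Like its predecessors, the theorem excludes smooth Killing horizons. It does not describe the singularity that replaces them, which is understood rigorously for a class of homogeneous solutions with small hair~\cite{LV}. The theorem assumes nothing about infinity, and we do not claim that the examples are asymptotically flat or asymptotically $AdS_4$. Any stronger statement of the same kind must therefore use the exterior, restrict the Lagrangian, or restrict the topology. In particular, we have not decided whether a static electric black hole of spherical topology with no spatial symmetry can have both hair and a Cauchy horizon when the potential takes negative values.

\appendix

\section{Smooth fields on nondegenerate horizons}\label{app:smooth}
\renewcommand{\theequation}{A\arabic{equation}}

We prove~\eqref{Phi0} under (H2). Since $\Phi\Psi=0$ on the horizon, \eqref{Ray} gives $\mathcal L_s\nabla^\mu\Phi\nabla_\mu\Phi=0$ there. The vector $\nabla\Phi$ is thus null and orthogonal to $\ell$, hence parallel to $\ell$, and $\Phi$ is constant on the horizon. This is the only use of $\mathcal L_s\neq0$, so that condition is unnecessary for a homogeneous horizon. Suppose the constant is nonzero. By Section~\ref{sec:hor}, $\Psi$ vanishes to infinite order on the whole horizon. We show by an energy estimate that $\Psi\equiv0$, a contradiction. A general result of this type is given in~\cite{Petersen}.

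Let $x\geq0$ now be the coordinate distance in $z$ from the horizon, $Z=\nabla z$ and $\mathcal N=-g^{zz}$. By nondegeneracy, $\mathcal N/x$ is smooth and positive away from the other horizon. Locally choose a smooth null vector $N$ with $g(N,Z)=-1$, and smooth orthonormal vectors $e_A$ orthogonal to $N$ and $Z$. For $x>0$ the vectors
\begin{equation}
e_0=\mathcal N^{-1/2}Z,\qquad e_1=\mathcal N^{-1/2}(Z-\mathcal NN),\qquad e_A
\end{equation}
form an orthonormal frame. We have $2\nabla_ZZ=-\nabla\mathcal N$. Also $Z(\mathcal N)$ and $e_A(\mathcal N)$ are $O(x)$, because $Z(z)=-\mathcal N$ and $e_A(z)=0$. Hence all frame components of the symmetric tensor $\nabla_\mu Z_\nu$ are bounded. By antisymmetry, the frame components of $Z^\mu F_{\mu\nu}$ are bounded as well.

Define
\begin{equation}
t_{\mu\nu}=\mathrm{Re}\big[(D_\mu\Psi)^*D_\nu\Psi\big]-\tfrac12g_{\mu\nu}\big(X+|\Psi|^2\big),\qquad \mathcal E=|\Psi|^2+\sum_i|D_{e_i}\Psi|^2,
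\end{equation}
so that $t^{zz}=\mathcal N\mathcal E/2$. Then
\begin{equation}
\nabla^\mu(t_{\mu\nu}Z^\nu)=\mathrm{Re}\big[(D^2\Psi-\Psi)^*D_Z\Psi\big]+\mathrm{Re}\big[-iqF_{\mu\nu}Z^\nu(D^\mu\Psi)^*\Psi\big]+t^{\mu\nu}\nabla_\mu Z_\nu .
\end{equation}
By~\eqref{scalar}, $D^2\Psi=(U\Psi-\nabla^\mu KD_\mu\Psi)/K=O(x^{-1/2}\mathcal E^{1/2})$, while $D_Z\Psi=O(x^{1/2}\mathcal E^{1/2})$. So the right side is $O(\mathcal E)$.

It follows that $E(x)=\int_\Sigma\sqrt{-g}\,t^{zz}d^dy$ obeys $|E'|\leq CE/x$ on any interval $(0,x_1]$ that stops short of the other horizon. Therefore $E(x_1)\leq E(x_0)(x_1/x_0)^C$. Since $E(x_0)$ vanishes faster than any power as $x_0\to0$, we get $E(x_1)=0$. Thus $\Psi\equiv0$.

\section{Construction of the lattice solution}\label{app:lattice}
\renewcommand{\theequation}{B\arabic{equation}}

We use bifurcation from a simple eigenvalue~\cite{CR}. Crystalline $AdS_2$ geometries supported by magnetic flux were studied perturbatively in~\cite{BHKS}.

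Let $x,y$ have period $2\pi$ and $V=V_0+m^2|\Psi|^2$. In this appendix $\nabla$ and $\nabla^2$ are the flat operators. For the ansatz~\eqref{lattice}, the $AdS_2$ components of~\eqref{einstein}, its trace over the torus, and the scalar equation are
\begin{align}
\nabla^2(w^2)+e^{2\sigma}(2\lambda+Vw^2)&=0,\label{L1}\\
2\nabla^2\sigma+2\nabla^2w/w+|\nabla\Psi|^2+e^{2\sigma}V&=0,\label{L2}\\
\nabla\cdot(w^2\nabla\Psi)-m^2e^{2\sigma}w^2\Psi&=0.\label{L3}
\end{align}
We work with functions that are even in $x$ and in $y$ and symmetric under $x\leftrightarrow y$. Among them, the kernel of $\nabla^2+1$ is spanned by $\psi_0=\cos x+\cos y$. Substitute
\begin{equation}
\Psi=\epsilon\psi,\quad \psi=\psi_0+\psi_1,\quad w=1+\epsilon^2\alpha,\quad\sigma=\epsilon^2\beta,\quad\lambda=\epsilon^2\lambda_1,\quad V_0=\epsilon^2V_1,
\end{equation}
where $\psi_1$ is $L^2$-orthogonal to $\psi_0$ and $\alpha,\beta$ have zero mean. Divide the three equations by $\epsilon^2$, $\epsilon^2$ and $\epsilon$. Their left sides then define a smooth map of $\epsilon^2$ and of $(\alpha,\beta,\psi_1,\lambda_1,V_1,m^2)$, taking $C^{2,1/2}$ functions to $C^{0,1/2}$ functions. At $\epsilon=0$ the equations are
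\begin{align}
2\nabla^2\alpha+2\lambda_1+V_1+m^2\psi^2&=0,\label{M1}\\
2\nabla^2(\alpha+\beta)+V_1+|\nabla\psi|^2+m^2\psi^2&=0,\label{M2}\\
\nabla^2\psi-m^2\psi&=0.\label{M3}
\end{align}
Both $\psi_0^2$ and $|\nabla\psi_0|^2$ have mean one. So there is a solution with $\psi_1=0$, $m^2=-1$, $V_1=0$ and $\lambda_1=1/2$, where $\alpha$ and $\beta$ solve Poisson equations.

The linearization at this solution is invertible. That of \eqref{M3} is $(\nabla^2+1)\delta\psi_1-\psi_0\,\delta m^2$, which determines $(\delta\psi_1,\delta m^2)$ uniquely for any source. Then \eqref{M2} determines $(\delta\alpha+\delta\beta,\delta V_1)$, and \eqref{M1} determines $(\delta\alpha,\delta\lambda_1)$. The implicit function theorem gives solutions of \eqref{L1}--\eqref{L3} for small $\epsilon$, and they are smooth by elliptic regularity.

It remains to check the traceless part of~\eqref{einstein}. By \eqref{L1} and \eqref{L2}, the tensor $E_{\mu\nu}=R_{\mu\nu}-\partial_\mu\Psi\partial_\nu\Psi-\frac12Vg_{\mu\nu}$ is traceless and has only torus components. By \eqref{L3} and the Bianchi identity it is divergence free. This says that $w^2(E_{xx}-iE_{xy})$ is holomorphic in $x+iy$, hence constant on the torus. The reflection $x\to-x$ forces $E_{xy}=0$, and the exchange $x\leftrightarrow y$ forces $E_{xx}=E_{yy}=0$.

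\section{A charged hyperbolic black hole obeying the NEC}\label{app:hyp}
\renewcommand{\theequation}{C\arabic{equation}}

Take $\mathcal L=s-X-V$ with any $q\neq0$, and
\begin{equation}
ds^2=-r^2u\,dt^2+\frac{d\rho^2}{r^2u}+r^2d\Sigma^2_{2,-1},\qquad A=u\,dt,\qquad\Psi=\psi>0,
\end{equation}
where $r$, $u$ and $\psi$ depend on $\rho$. The Maxwell equation and the two independent differences of the diagonal components of~\eqref{einstein} read
\begin{equation}\label{hyp}
(r^2u')'=2q^2\psi^2,\qquad \big[r^2(r^2-u)u'\big]'=2,\qquad -\frac{2r''}{r}=\psi'^2+\frac{q^2\psi^2}{r^4}.
\end{equation}
The remaining Einstein equation gives $V$ as a function of $\rho$. We solve the first two equations by
\begin{equation}\label{hyp2}
u'=\frac{2\rho}{r^2(r^2-u)},\qquad q^2\psi^2=\frac{1}{r^2-u}-\frac{\rho\,(2rr'-u')}{(r^2-u)^2}.
\end{equation}
Then $\psi'$ contains $r''$ only through the product $\rho r''$. Near $\rho=0$ the third equation of~\eqref{hyp} can therefore be solved for $r''$. Together with the equation for $u'$, it forms a regular analytic system for $(r,r',u)$.

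Choose $r(0)=r'(0)=1$ and $u(0)=-\epsilon^2$. For all small $\epsilon\geq0$ the solution exists on a fixed interval around $\rho=0$. On it $u'$ has the sign of $\rho$, and for $\epsilon=0$ we have $u=\rho^2+O(\rho^3)$. Hence for small $\epsilon>0$, $u$ has two simple zeros $\rho_I<0<\rho_H$ and is negative between them.

From~\eqref{hyp2}, $(q^2\psi^2)'=-4/(1+\epsilon^2)^2$ at $\rho=0$. After shrinking the interval, $\psi^2$ is therefore strictly monotonic. So $V$ is a smooth function of $|\Psi|^2$, which we extend smoothly to all values, and the scalar equation follows. With $dv=dt+d\rho/(r^2u)$, the metric $-r^2u\,dv^2+2dv\,d\rho+r^2d\Sigma^2_{2,-1}$ and the potential $A=u\,dv-d\rho/r^2$ are smooth at both zeros. The solution has nonconstant hair and a nonzero electric field on both horizons. It satisfies the NEC and has a smooth Cauchy horizon at $\rho_I$.

\begin{thebibliography}{99}

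\bibitem{SCC} M.~Van de Moortel, ``The strong cosmic censorship conjecture,'' arXiv:2501.13180.

\bibitem{HHKS} S.~A.~Hartnoll, G.~T.~Horowitz, J.~Kruthoff and J.~E.~Santos, ``Diving into a holographic superconductor,'' SciPost Phys. \textbf{10}, 009 (2021), arXiv:2008.12786.

\bibitem{CLY} R.-G.~Cai, L.~Li and R.-Q.~Yang, ``No inner-horizon theorem for black holes with charged scalar hairs,'' JHEP \textbf{03}, 263 (2021), arXiv:2009.05520.

\bibitem{ALY} Y.-S.~An, L.~Li and F.-G.~Yang, ``No Cauchy horizon theorem for nonlinear electrodynamics black holes with charged scalar hairs,'' Phys. Rev. D \textbf{104}, 024040 (2021), arXiv:2106.01069.

\bibitem{DP} D.~O.~Devecioglu and M.-I.~Park, ``No scalar-haired Cauchy horizon theorem in Einstein-Maxwell-Horndeski theories,'' Phys. Lett. B \textbf{829}, 137107 (2022), arXiv:2101.10116.

\bibitem{GS} N.~Grandi and I.~Salazar Landea, ``Diving inside a hairy black hole,'' arXiv:2102.02707.

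\bibitem{CGLY} R.-G.~Cai, C.~Ge, L.~Li and R.-Q.~Yang, ``Inside anisotropic black hole with vector hair,'' JHEP \textbf{02}, 139 (2022), arXiv:2112.04206.

\bibitem{PA} Y.~Peng and Y.-S.~An, ``On the absence of inner horizons for anisotropic black holes,'' Eur. Phys. J. C \textbf{86}, 445 (2026).

\bibitem{GLL} L.-L.~Gao, Y.~Liu and H.-D.~Lyu, ``Internal structure of hairy rotating black holes in three dimensions,'' JHEP \textbf{01}, 063 (2024), arXiv:2310.15781.

\bibitem{BHR} Y.~Brihaye, C.~Herdeiro and E.~Radu, ``Inside black holes with synchronized hair,'' Phys. Lett. B \textbf{760}, 279 (2016), arXiv:1605.08901.

\bibitem{DHS} O.~J.~C.~Dias, G.~T.~Horowitz and J.~E.~Santos, ``Inside an asymptotically flat hairy black hole,'' JHEP \textbf{12}, 179 (2021), arXiv:2110.06225.

\bibitem{YCL} R.-Q.~Yang, R.-G.~Cai and L.~Li, ``Constraining the number of horizons with energy conditions,'' Class. Quant. Grav. \textbf{39}, 035005 (2022), arXiv:2104.03012.

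\bibitem{YY} J.-P.~Ye and R.-Q.~Yang, ``Constraints on the number of inner horizons from gravitational Noether charges,'' arXiv:2610.30812.

\bibitem{YLYL} J.-P.~Ye, Y.-X.~Li, R.-Q.~Yang and L.~Li, ``At most one inner Killing horizon in stationary black holes,'' arXiv:2609.16698.

\bibitem{AH} M.~Ansorg and J.~Hennig, ``Inner Cauchy horizon of axisymmetric and stationary black holes with surrounding matter in Einstein-Maxwell theory,'' arXiv:0903.5405; see also arXiv:0810.3998 and arXiv:0904.2071.

\bibitem{Carter} B.~Carter, ``Black hole equilibrium states,'' in \emph{Black Holes}, eds. C.~DeWitt and B.~S.~DeWitt (Gordon and Breach, 1973).

\bibitem{Wald} R.~M.~Wald, ``Black hole entropy is the Noether charge,'' Phys. Rev. D \textbf{48}, R3427 (1993).

\bibitem{Geroch} R.~Geroch, ``A method for generating new solutions of Einstein's equation. II,'' J. Math. Phys. \textbf{13}, 394 (1972).

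\bibitem{GH} G.~W.~Gibbons and S.~W.~Hawking, ``Classification of gravitational instanton symmetries,'' Commun. Math. Phys. \textbf{66}, 291 (1979).

\bibitem{BTZ} M.~Ba\~nados, C.~Teitelboim and J.~Zanelli, ``Black hole in three-dimensional spacetime,'' Phys. Rev. Lett. \textbf{69}, 1849 (1992).

\bibitem{CG} A.~Comtet and G.~W.~Gibbons, ``Bogomol'nyi bounds for cosmic strings,'' Nucl. Phys. B \textbf{299}, 719 (1988).

\bibitem{AGG} L.~\'Alvarez-C\'onsul, M.~Garcia-Fernandez and O.~Garc\'ia-Prada, ``Gravitating vortices, cosmic strings, and the K\"ahler--Yang--Mills equations,'' arXiv:1510.03810.

\bibitem{LV} W.~Li and M.~Van de Moortel, ``Kasner bounces and fluctuating collapse inside hairy black holes with charged matter,'' Ann. PDE \textbf{11}, 3 (2025), arXiv:2302.00046.

\bibitem{Petersen} O.~L.~Petersen, ``Wave equations with initial data on compact Cauchy horizons,'' Anal. PDE \textbf{14}, 2363 (2021).

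\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz, ``Bifurcation from simple eigenvalues,'' J. Funct. Anal. \textbf{8}, 321 (1971).

\bibitem{BHKS} N.~Bao, S.~Harrison, S.~Kachru and S.~Sachdev, ``Vortex lattices and crystalline geometries,'' arXiv:1303.4390.

\end{thebibliography}
\end{document}
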